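\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tV}{\tilde{\mathcal{V}}}
\newcommand{\tB}{\tilde{\mathcal{B}}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\tS}{\tilde{\mathcal{S}}_s}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}

\begin{document}

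\title[Aubry-Mather theory without monotonicity]{Topological dynamics around the Aubry set of contact Hamiltonian systems without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Wang placed the strongly static set of a contact Hamiltonian $H(x,p,u)$ between the Mather set and the non-wandering set, assuming that $H$ is non-decreasing in $u$. We remove this assumption and add chain recurrence to the conclusion. Let $H$ be Tonelli in $p$ and Lipschitz in $u$. For all admissible $c$ outside a countable set, the orbits of $H-c$ that are both static and strongly static are non-wandering, they are chain recurrent inside the Ma\~n\'e set, and their closure contains the Mather set. There is no exceptional value if $H$ is monotone in $u$, while in general the conclusion can fail on any prescribed countable set. Again without monotonicity, we represent the minimal forward weak KAM solutions and give a necessary and sufficient condition for the existence of transitive orbits below a stable subsolution.
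\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Aubry-Mather theory was carried over to conformally symplectic systems in \cite{MS}, and to contact Hamiltonians that increase strictly in the contact variable $u$ in \cite{WWY2}. The non-decreasing case was treated in \cite{WWY4}. It was observed there that the Aubry set need not be chain recurrent, in contrast with Ma\~n\'e's theorem for classical systems \cite{Mn,CDI}, and a smaller set, the strongly static set, was defined. Ni and Wang \cite{NW} then proved, still in the non-decreasing case, that this set contains the Mather set and consists of non-wandering points. For merely Lipschitz dependence on $u$, the literature provides the Ma\~n\'e set \cite{WWY4}, asymptotic orbits \cite{JYZ}, and stability criteria for solutions \cite{RWY,NY}. To our knowledge, no counterpart of the theorem of Ni and Wang has been available in that generality.

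\subsection{Basic assumptions}
Throughout, $M$ is a closed connected smooth Riemannian manifold, and $H:T^*M\times\R\to\R$ is of class $C^3$ and has the following properties.
\begin{itemize}
\item[\textbf{(H1)}] {\it Strict convexity}: $\partial_p^2H$ is everywhere positive definite.
\item[\textbf{(H2)}] {\it Superlinearity}: each function $H(x,\cdot,u)$ is superlinear.
\item[\textbf{(H3)}] {\it Lipschitz dependence}: $|\partial_uH|\le\lambda$ for some $\lambda>0$.
\end{itemize}
No sign is imposed on $\partial_uH$ unless we say so. We write $\Phi_t$ for the local flow of
\begin{equation}\label{ch}\tag{CH}
\dot x=\partial_pH,\qquad \dot p=-\partial_xH-p\,\partial_uH,\qquad \dot u=p\cdot\partial_pH-H.
\end{equation}
A number $c$ is {\it admissible} if
\begin{equation}\label{hj}\tag{HJ$_c$}
H(x,Dv,v)=c,\qquad x\in M,
\end{equation}
has a viscosity solution. The admissible values form a non-empty interval \cite{WY}. When $c$ is not mentioned we take $c=0$; the general case follows on replacing $H$ by $H-c$.

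\subsection{Aims, obstructions and contributions}
Our aim is to find out how much recurrence the action minimizing sets have under (H1)--(H3) alone. There are three obstructions.
\begin{itemize}
\item[(1)] Reversing time exchanges static and strongly static orbits. So, by the example in \cite{WWY4}, neither notion implies chain recurrence once $\partial_uH$ may have either sign.
\item[(2)] The returning orbits in \cite[Section 4]{NW} are obtained from the non-expansiveness and the convergence of the action function. Both come from monotonicity. Moreover, only the two ends of these orbits are controlled, so they give no information on the flow restricted to the Aubry set.
\item[(3)] The results of \cite{NW} on forward weak KAM solutions and on transitive orbits rely on the uniqueness of the viscosity solution.
\end{itemize}
We deal with them as follows.
\begin{itemize}
\item For Item (1), we consider the orbits that are both static and strongly static. They are non-wandering for all but countably many $c$ (Theorem \ref{T1}), and ``countably many'' cannot be improved (Proposition \ref{ex}(i)).
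\item For Item (2), we confine the returning orbits between two subsolutions whose difference tends to zero. The orbits are then controlled along their whole length, which gives chain recurrence. This is new in the non-decreasing case too, and strictly sharpens the upper bound in \cite[Theorem 1]{NW}.
\item For Item (3), we work with subsolutions instead of solutions. This leads to Theorems \ref{T2} and \ref{T3}, which extend Theorems 2 and 3 of \cite{NW}.
\end{itemize}
Several ingredients are borrowed. Producing returning orbits as long minimizers of the backward action function, and identifying their limiting momenta by the absence of corners, is the scheme of \cite{NW}. The study of the Aubry set through subsolutions follows Fathi and Siconolfi \cite{FS}. The height over the graph of a solution was used as a Lyapunov function by Jin and Yan \cite{JY}. The language of causal curves comes from Lorentzian geometry and the theory of cone fields, see \cite{BS}.

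\section{Statement of main results}

\subsection{Notions and notations}
Let $\pi(x,p,u):=(x,u)$. For $X\in T^*M\times\R$ we write $\Phi_t(X)=(x(t),p(t),u(t))$ and $z(t):=(x(t),u(t))$.

\subsubsection{Subsolutions and weak KAM solutions}
Let $L(x,\dot x,u)$ be the Legendre transform of $H$ in $p$. It satisfies $|\partial_uL|\le\lambda$, and both $H$ and $L$ are superlinear uniformly for bounded $u$. A locally Lipschitz curve $(\gm,w)$ in $M\times\R$ is {\it causal} if
\[\dot w\ge L(\gm,\dot\gm,w)\quad\text{a.e.}\]
Projections of orbits of \eqref{ch} are causal, with equality.

A {\it subsolution} of \eqref{hj} is a Lipschitz function $v$ with $H(x,Dv,v)\le c$ a.e. For $c=0$, it is a {\it backward} (resp.\ {\it forward}) {\it weak KAM solution} if every point of its graph is the value at time $0$ of a causal curve that is defined on $(-\infty,0]$ (resp.\ $[0,+\infty)$) and lies in the graph. These solutions form the set $\cS_-$ (resp.\ $\cS_+$).

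\begin{definition}[Exceptional values]
Let
\[\cC^c_x:=\{v(x)\ |\ v\text{ is a subsolution of \eqref{hj}}\}\subseteq\R.\]
The value $c$ is exceptional if $\cC_x^c$ has an isolated point for some $x\in M$. The set of exceptional values is denoted by $\cE$.
\end{definition}

\subsubsection{Action minimizing objects}
For $z\in M\times\R$, $y\in M$ and $t>0$, let $h_z(y,t)$ and $h^z(y,t)$ be the action functions of \cite{WWY,WWY1}. By Proposition \ref{known} below, $h_z(y,t)$ is the least height over $y$ that a causal curve of duration $t$ can reach from $z$. Likewise, $h^z(y,t)$ is the greatest height over $y$ from which such a curve can reach $z$. The {\it Ma\~n\'e potentials} are
\[\check K_z:=\inf_{t>0}h_z(\cdot,t),\qquad \hat K_z:=\sup_{t>0}h^z(\cdot,t).\]

\begin{definition}[\cite{WWY2,WWY4}]
Consider an orbit defined on $\R$ such that $u(t_2)=h_{z(t_1)}(x(t_2),t_2-t_1)$ whenever $t_1<t_2$. It is
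\begin{itemize}
\item semi-static if $u(t_2)=\check K_{z(t_1)}(x(t_2))$ for all $t_1\le t_2$;
\item static if $u(t_2)=\check K_{z(t_1)}(x(t_2))$ for all $t_1,t_2\in\R$;
\item strongly static if $u(t_2)=\hat K_{z(t_1)}(x(t_2))$ for all $t_1,t_2\in\R$.
\end{itemize}
\end{definition}
The unions of these orbits are, in this order, the {\it Ma\~n\'e set} $\tN$, the {\it Aubry set} $\tA$, and a set $\tV$ whose closure is the {\it strongly static set} $\tS$. The {\it Mather set} $\tM$ is the closure of the union of the supports of the invariant probability measures on $\tN$. We add the {\it bistatic set}
\[\tB:=\cl(\tA\cap\tV).\]

\subsubsection{Recurrence}
Let $\tR$ be the set of points that belong to their own $\alpha$- and $\omega$-limit sets. The {\it non-wandering set} $\tO$ consists of the points each neighborhood of which contains both ends of arbitrarily long orbit segments. It is closed.

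A compact invariant set $K$ is {\it chain transitive} if, for all $Y,Y'\in K$ and $\eps,T>0$, there are points $Y=Y_0,\dots,Y_m=Y'$ {\it in $K$}, with $m\ge1$, and times $r_i\ge T$ such that $d(\Phi_{r_i}(Y_i),Y_{i+1})<\eps$. For an invariant set $\Lambda$, let $\CR(\Lambda)$ be the closure of the union of its chain transitive compact invariant subsets. If $\Lambda$ is compact, this is the chain recurrent set of the restricted flow $\Phi_t|_\Lambda$ \cite{Co}.

The following examples mark the limits of what can be proved. They are constructed in Appendix \ref{app}.

\begin{proposition}\label{ex}\
\begin{itemize}
\item[(i)] For every countable set $E\subset\R$ there is a smooth $H$ over the circle, satisfying (H1)--(H3), such that each $c\in E$ is admissible and $H-c$ has a wandering point in $\tA\cap\tV$.
\item[(ii)] There is a smooth $H$ over the $2$-torus, satisfying (H1), (H2) and $\partial_uH\equiv3$, for which some point of $\tA\setminus\CR(\tA)$ is a limit of periodic points.
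\item[(iii)] There is a smooth $H$ over the $2$-sphere, satisfying (H1), (H2) and $1\le\partial_uH\le4$, for which
\[\cl(\tN\cap\tR)=\CR(\tS)\subsetneq\tS\subsetneq\tO\cap\CR(\tA).\]
\end{itemize}
\end{proposition}

\subsection{Main results}

\begin{theorem}[\bf Topological dynamics without monotonicity]\label{T1}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] The set $\cE$ is at most countable, and the admissible values outside $\cE$ are dense among all admissible values. If $H$ is non-decreasing or non-increasing in $u$, then $\cE=\emptyset$. If $H$ is convex in $(p,u)$, then $\cE$ has at most one element.
\item[(2)] For every admissible $c\notin\cE$, the sets associated with $H-c$ satisfy
\begin{equation}\label{chain}
\emptyset\ne\tM\subseteq\cl(\tN\cap\tR)\subseteq\tB\subseteq\tO\cap\CR(\tN).
\end{equation}
Only the last inclusion requires $c\notin\cE$.
\item[(3)] If $\partial_uH\ge0$, then for every admissible $c$,
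\[\tB=\tS\subseteq\tO\cap\CR(\tA)\subseteq\tO\cap\tA.\]
\end{itemize}
\end{theorem}

Item (3) contains the inclusion $\tS\subseteq\tO\cap\tA$ of \cite[Theorem 1]{NW}, and is strictly stronger by Proposition \ref{ex}(ii). When $H$ does not depend on $u$ we have $\tS=\tA$, and Item (3) becomes Ma\~n\'e's theorem $\tA=\CR(\tA)$. By Proposition \ref{ex}(iii), $\CR(\tA)$ cannot be replaced by $\CR(\tS)$. A pointwise form of the last inclusion in \eqref{chain}, valid at exceptional values as well, is given in Proposition \ref{point}.

\begin{remark}
In \cite[Theorem 1]{NW}, which we quote from the arXiv version, the second set of the chain is written $\tN\cap\cl(\tR)$. The argument in \cite[Section 5.2]{NW} proves the inclusion for $\cl(\tN\cap\tR)$, and the statement has to be read in this way. Indeed, the point in Proposition \ref{ex}(ii) lies in $\tN\cap\cl(\tR)$, and by Theorem \ref{T1}(3) it does not lie in $\tS$.
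\end{remark}

We order $\cS_+$ pointwise. For a subsolution $v$, let $\tN_v$ be the set of points whose orbit is defined on $\R$ and projects into the graph of $v$.

\begin{theorem}[\bf Minimal forward weak KAM solutions]\label{T2}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] If $\cS_+$ is non-empty and bounded below, it has minimal elements.
\item[(2)] If $u^*$ is a minimal element of $\cS_+$, then $\emptyset\ne\tN_{u^*}\subseteq\tV$. For every $(x_0,p_0,u_0)\in\tN_{u^*}$ and $x\in M$,
\[u^*(x)=\min_{\substack{v_+\in\cS_+\\ v_+(x_0)=u_0}}v_+(x)=\limsup_{t\to+\infty}h^{x_0,u_0}(x,t).\]
\end{itemize}
\end{theorem}
In \cite[Theorem 2]{NW}, this formula is obtained for $\partial_uH>0$ and for some point $x_0$ of the projected Mather set.

Call a subsolution $v$ {\it stable from below} if it is a uniform limit of subsolutions that are everywhere smaller than $v$. If $\partial_uH\ge0$, every subsolution has this property. Without monotonicity, every Lyapunov stable viscosity solution has it (Remark \ref{stab}).

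\begin{theorem}[\bf Characterization of transitive orbits]\label{T3}
Assume (H1)--(H3), and let $v$ be stable from below. For two distinct points $X_i=(x_i,p_i,u_i)\in\tN_v$, $i=1,2$, the following are equivalent.
\begin{itemize}
\item[(a)] For all neighborhoods $U_i$ of $X_i$, some orbit segment contained in $\{u\le v(x)\}$ goes from $U_1$ to $U_2$.
\item[(b)] Every subsolution $\varphi\le v$ that equals $v$ near $x_2$ satisfies $\varphi(x_1)=v(x_1)$.
\end{itemize}
In that case the segments can be chosen inside any given neighborhood of $\tN_v$.
\end{theorem}
The sufficient condition in \cite[Theorem 3]{NW} assumes $\partial_uH>0$ and $X_2\in\tS$. We recover it in Remark \ref{rec}.

Section \ref{s3} collects the facts on subsolutions that we need. Section \ref{s4} contains a lemma on orbits that stay close to the graph of a subsolution. Theorem \ref{T1} is proved in Section \ref{s5}, and Theorems \ref{T2} and \ref{T3} in Section \ref{s6}.

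\section{Preliminaries}\label{s3}

\subsection{Action functions and Lax-Oleinik semigroups}
We use the following published results.

\begin{proposition}\label{known}\
\begin{itemize}
\item[(1)] $h_z(y,t)$ is the minimum of $w(t)$ over the Lipschitz curves $(\gm,w)$ on $[0,t]$ that start at $z$ and satisfy $\gm(t)=y$ and $\dot w=L(\gm,\dot\gm,w)$ a.e. Every minimizer is the projection of an orbit segment of \eqref{ch}.
\item[(2)] Both action functions are continuous in all variables. The map $u\mapsto h_{x,u}(y,t)$ is an increasing bijection of $\R$, with inverse $w\mapsto h^{y,w}(x,t)$.
\item[(3)] The operators
\[T^-_t\varphi:=\inf_{y\in M}h_{y,\varphi(y)}(\cdot,t),\qquad T^+_t\varphi:=\sup_{y\in M}h^{y,\varphi(y)}(\cdot,t)\]
form two semigroups of continuous maps of $C(M,\R)$, and
\[T_s^-h_z(\cdot,t)=h_z(\cdot,t+s),\qquad T_s^+h^z(\cdot,t)=h^z(\cdot,t+s).\]
The set of common fixed points of the $T_t^\pm$ is $\cS_\pm$, and $\cS_-$ is the set of viscosity solutions.
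\item[(4)] Let $0$ be admissible. If $\partial_uH\ge0$, then $\tA$ is closed. If $\partial_uH>0$, then $\cS_-$ has a single element $u_-$, and $\tA=\tN=\tN_{u_-}$.
\end{itemize}
\end{proposition}
For (2) and (3) see \cite{SWY,WWY,WWY1}, and for (4) see \cite{WWY2,WWY4}. The problem in (1) is Herglotz' variational problem, whose minimizers exist and solve \eqref{ch} by \cite{CCJWY}. Its value is therefore the infimum of $u(t)$ over the orbit segments with the same boundary conditions, and this is $h_z(y,t)$ by \cite{WWY}; see also \cite[Proposition 3.1]{NW}.

For $z=(x,u)$ and $z'=(x',u')$ we write $z\to_tz'$ if $h_z(x',t)\le u'$. By (2), this is equivalent to $u\le h^{z'}(x,t)$. By (2) and (3),
\begin{equation}\label{trans}
z\to_tz'\ \text{ and }\ z'\to_sz''\quad\Longrightarrow\quad z\to_{t+s}z''.
\end{equation}
Taking $\gm$ constant in (1) and letting $t\to0$, we get
\begin{equation}\label{diag}
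\check K_{x,u}(x)\le u\le\hat K_{x,u}(x).
\end{equation}
Finally, by (2), $T_t^-$ commutes with infima and $T_t^+$ commutes with suprema.

\subsection{Subsolutions and the Ma\~n\'e set}

\begin{lemma}\label{bar}
Let $v$ be a subsolution, $(\gm,w)$ a causal curve, and $\delta:=w-v\circ\gm$.
\begin{itemize}
\item[(1)] Each of the conditions $\delta\ge0$ and $\delta>0$ persists in forward time. In particular,
\[u\ge v(x)\ \Rightarrow\ \check K_{x,u}\ge v,\qquad u\le v(x)\ \Rightarrow\ \hat K_{x,u}\le v.\]
If $\partial_uH\ge0$, then $\min\{\delta,0\}$ is non-decreasing.
\item[(2)] If $\delta\equiv0$, then $\zeta:=(\gm,w)$ is the projection of an orbit, and for $t_1<t_2$,
\begin{align*}
w(t_2)&=h_{\zeta(t_1)}(\gm(t_2),t_2-t_1)=\check K_{\zeta(t_1)}(\gm(t_2)),\\
w(t_1)&=h^{\zeta(t_2)}(\gm(t_1),t_2-t_1)=\hat K_{\zeta(t_2)}(\gm(t_1)).
\end{align*}
Moreover, equality holds in \eqref{diag} on the graph of $v$.
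\end{itemize}
\end{lemma}

\begin{proof}
By convexity, $H(x,q,v(x))\le0$ for every $q$ in the Clarke differential of $v$ at $x$. Hence $(v\circ\gm)'\le L(\gm,\dot\gm,v\circ\gm)$ a.e., and
\[\dot\delta\ge L(\gm,\dot\gm,w)-L(\gm,\dot\gm,v\circ\gm)\ge-\lambda|\delta|.\]
Gronwall's inequality gives the persistence. Applying it to minimizers gives the bounds on the potentials. If $\partial_uH\ge0$, the middle term is non-negative wherever $\delta\le0$. This proves (1).

If $\delta\equiv0$, then $\dot w=L(\gm,\dot\gm,w)$ a.e. By (1),
\[w(t_2)=v(\gm(t_2))\le\check K_{\zeta(t_1)}(\gm(t_2))\le h_{\zeta(t_1)}(\gm(t_2),t_2-t_1)\le w(t_2).\]
So $\zeta$ is a minimizer on each compact interval, and Proposition \ref{known}(1) applies. The remaining identities follow from (1) and Proposition \ref{known}(2).
\end{proof}

\begin{lemma}\label{cpt}
Let $v:M\to[-\infty,+\infty]$ be finite at some point $x_0$. Then $v$ is a subsolution if and only if
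\begin{equation}\label{star}
u>v(x)\quad\Longrightarrow\quad h_{x,u}(y,t)\ge v(y)\quad\text{for all }y\in M,\ t>0.
\end{equation}
In that case $\|v\|_\infty$ and the Lipschitz constant of $v$ are bounded in terms of $|v(x_0)|$. If $v_n$ are subsolutions and $v_n(x_n)$ is bounded for some points $x_n$, then a subsequence of $v_n$ converges uniformly to a subsolution.
\end{lemma}

\begin{proof}
Subsolutions satisfy \eqref{star} by Lemma \ref{bar}. Conversely, assume \eqref{star}. Choose $C>0$ with $L(x,\xi,0)\le C$ for $\|\xi\|_x\le1$. Let $\psi_r$ be the flow of $\dot w=C+\lambda|w|$, extended to $\pm\infty$ as fixed points. Using unit speed geodesics in Proposition \ref{known}(1), we obtain
\[v(y)\le\psi_{\dist(x,y)}(v(x))\qquad\text{for all }x,y\in M.\]
Thus $\psi_{-D}(v(x_0))\le v\le\psi_D(v(x_0))$, where $D$ is the diameter of $M$. The same inequality then bounds the Lipschitz constant.

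Let $v$ be differentiable at $x$, and let $\gm$ be a smooth curve with $\gm(0)=x$. By \eqref{star}, $v\circ\gm$ lies below the solution of $\dot w=L(\gm,\dot\gm,w)$, $w(0)=v(x)$, for positive times. Hence $Dv(x)\cdot\xi\le L(x,\xi,v(x))$ for all $\xi$, that is, $H(x,Dv(x),v(x))\le0$.

The last assertion follows from the Arzel\`a-Ascoli theorem, because \eqref{star} passes to uniform limits.
\end{proof}

\begin{lemma}\label{pot}
Let $Z\subseteq M\times\R$ and $T\ge0$. Each of the functions $\check K_z$ and
\[k:=\sup\{h^z(\cdot,s)\ |\ z\in Z,\ s>T\}\]
is a subsolution as soon as it is finite at one point. This applies in particular to $\hat K_z$.
\end{lemma}

\begin{proof}
We check \eqref{star}. Put $z':=(y,h_{x,u}(y,t))$, so that $(x,u)\to_tz'$. If $u>\check K_z(x)$, then $z\to_s(x,u)$ for some $s$, and \eqref{trans} gives $\check K_z(y)\le h_{x,u}(y,t)$. If $h_{x,u}(y,t)<k(y)$, then $z'\to_sz$ for some $z\in Z$ and $s>T$, and \eqref{trans} gives $u\le k(x)$.
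\end{proof}

For weak KAM solutions, the next lemma is essentially contained in \cite{WWY4}.

\begin{lemma}\label{mane}\
\begin{itemize}
\item[(1)] Each $\tN_v$ is compact and invariant, and it is non-empty if $v\in\cS_-\cup\cS_+$.
\item[(2)] $\tN$ is the union of the sets $\tN_v$ over all subsolutions $v$, and it is closed.
\item[(3)] Let $X\in\tN_v$. Let $Y$ be an end of an orbit segment of positive duration that projects into the graph of $v$. If $\pi Y=\pi X$, then $Y=X$.
\end{itemize}
\end{lemma}

\begin{proof}
Along an orbit that projects into the graph of $v$, we have $L(x,\dot x,u)=\dot u\le\mathrm{Lip}(v)\|\dot x\|$. So the orbit stays in a compact set that depends only on $\|v\|_\infty$ and $\mathrm{Lip}(v)$. By continuous dependence on initial data, $\tN_v$ is compact. By Lemma \ref{cpt}, the union of all the $\tN_v$ is closed. For a weak KAM solution, Lemma \ref{bar}(2) provides a half-orbit over the graph, and its limit set lies in $\tN_v$.

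The inclusion $\tN_v\subseteq\tN$ is Lemma \ref{bar}(2). Conversely, let $X\in\tN$. Then $\check K_{z(-n)}$ is a subsolution equal to $u(t)$ at $x(t)$ for all $t\ge-n$. A subsequential limit $v$ satisfies $X\in\tN_v$.

For (3), suppose that the segment starts at $Y$; the other case is symmetric. Follow the projected backward orbit of $X$ and then the projected segment. This is a causal curve in the graph of $v$, so it is $C^1$ by Lemma \ref{bar}(2). Hence $\partial_pH(X)=\partial_pH(Y)$, and $X=Y$ by (H1).
\end{proof}

\section{A technical lemma}\label{s4}

The following lemma takes the place of \cite[Lemma 4.1]{NW}. It shows that controlling the $u$-component of an orbit segment is enough to control the whole segment.

\begin{lemma}[Squeezing criterion]\label{sq}
Let $v$ be a subsolution and $X_i=(x_i,p_i,u_i)\in\tN_v$, $i=1,2$. Let $\Gamma_n=(\gm_n,q_n,w_n):[0,t_n]\to T^*M\times\R$ be orbit segments such that $t_n\ge\tau>0$ and
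\[\max_{[0,t_n]}|w_n-v\circ\gm_n|\to0,\qquad\gm_n(0)\to x_1,\qquad\gm_n(t_n)\to x_2.\]
\begin{itemize}
\item[(1)] The segments lie in a fixed compact set, $\Gamma_n(0)\to X_1$, and $\Gamma_n(t_n)\to X_2$.
\item[(2)] $\max_{s\in[0,t_n]}d(\Gamma_n(s),\tN_v)\to0$.
\item[(3)] If $X_1=X_2$ and $t_n\to+\infty$, then $X_1\in\tO$, and $X_1$ belongs to a chain transitive compact invariant set $K\subseteq\tN_v$. If moreover $\partial_uH\ge0$, then $K\subseteq\tA$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The functions $w_n$ are uniformly bounded, and $\dot w_n=L(\gm_n,\dot\gm_n,w_n)$. So every subinterval of length $\tau$ contains a time at which $L$ is bounded above by a constant independent of $n$ and of the subinterval. At that time $\dot\gm_n$, $q_n$ and $H(\Gamma_n)$ are bounded. Along \eqref{ch} we have
\[\frac{d}{ds}H=-\partial_uH\cdot H.\]
By (H3), $H(\Gamma_n)$ is bounded on the whole subinterval. By (H2), so is $q_n$.

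Let $Y$ be a limit point of $\Gamma_n(0)$. Then $\pi Y=\pi X_1$, and the orbit of $Y$ exists on $[0,\tau]$ and projects into the graph of $v$. By Lemma \ref{mane}(3), $Y=X_1$. The other end is treated in the same way.

(2) Suppose that $\Gamma_n(s_n)\to Y$ along a subsequence. If $s_n$ or $t_n-s_n$ has a bounded subsequence, then $Y$ lies on the orbit of $X_1$ or of $X_2$, by (1). Otherwise the orbit of $Y$ exists on $\R$ and projects into the graph of $v$. In all cases $Y\in\tN_v$.

(3) By (1), $X_1\in\tO$. Pass to a subsequence along which the images of the $\Gamma_n$ converge in the Hausdorff distance to a compact set $K$. Then $X_1\in K\subseteq\tN_v$. Extend $\Gamma_n|_{[0,t_n)}$ to $\R$ with period $t_n$. The jumps of the extension tend to $0$ and their spacing tends to $+\infty$. Therefore, along any subsequence,
\begin{equation}\label{pseudo}
\Gamma_n(s_n)\to Y\quad\Longrightarrow\quad\Gamma_n(s_n+r)\to\Phi_r(Y)\ \text{ locally uniformly in }r\in\R.
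\end{equation}
In particular $K$ is invariant.

Let $Y,Y'\in K$ and $\eps,T>0$. Choose $s_n$ and $s_n'\ge s_n+T$ with $\Gamma_n(s_n)\to Y$ and $\Gamma_n(s_n')\to Y'$. Cut $[s_n,s'_n]$ into intervals with lengths in $[T,2T]$. Assign $Y$ and $Y'$ to the two extreme points, and assign to each interior cut point $s$ a point of $K$ nearest to $\Gamma_n(s)$. By \eqref{pseudo} and the compactness of $K$, the largest error in this chain tends to $0$. So it is less than $\eps$ for large $n$, and $K$ is chain transitive.

Assume now that $\partial_uH\ge0$, and let $Y\in K$. By Lemmas \ref{bar} and \ref{pot}, $\varphi:=\check K_{\pi Y}$ is a subsolution, $\varphi\ge v$, and the graph of $\varphi$ contains $\pi Y$. The continuous function
\[G(x,p,u):=\min\{u-\varphi(x),0\}\]
is non-decreasing along each segment $\Gamma_n$, and its values at both ends tend to $G(X_1)$. So $G$ is constant on $K$, and the constant is $G(Y)=0$. Thus $\varphi(x)\le u=v(x)\le\varphi(x)$ for all $(x,p,u)\in K$. Since $Y\in K$ is arbitrary, every orbit in $K$ is static.
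\end{proof}

\section{Topological dynamics around the Aubry set}\label{s5}

\subsection{Exceptional values}
We prove Theorem \ref{T1}(1). For a Lipschitz function $\varphi$, put
\[F(\varphi):=\operatorname*{ess\,sup}_{x\in M}H(x,D\varphi(x),\varphi(x)).\]
Fix a countable base $\{O_j\}$ of the topology of $C(M,\R)$. Let $c_j$ be the infimum of $F$ over the Lipschitz functions in $O_j$.

Let $c\in\cE$. Then there are $x$, $u$ and $\eps>0$ with
\[\cC_x^c\cap(u-\eps,u+\eps)=\{u\}.\]
Take $v$ with $F(v)\le c$ and $v(x)=u$, and take $j$ with $v\in O_j\subseteq\{\varphi:|\varphi(x)-u|<\eps\}$. Suppose that $F(\varphi)<c$ for some $\varphi\in O_j$. By (H3), $\varphi+a$ is a subsolution of \eqref{hj} for small $|a|$. Then $\varphi(x)$ is an interior point of $\cC_x^c$, which is impossible. Hence $c=c_j$, and $\cE$ is countable.

To prove the density, it now suffices to show that all values slightly larger than this $c$ are admissible. Let $u':=u+\eps/2$ and $z':=(x,u')$. There is $\eta>0$ such that $u'\notin\cC_x^{c'}$ for $c'\in[c,c+\eta)$. Otherwise Lemma \ref{cpt} would give a function $\varphi$ with $\varphi(x)=u'$ and $F(\varphi)\le c'$ for every $c'>c$.

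Fix such a $c'$ and work with $H-c'$. We have $\check K_{z'}\ge v$ and $\check K_{z'}(x)\le u'$, so $\check K_{z'}$ is a subsolution. Therefore $\check K_{z'}(x)<u'$, and $z'\to_\tau z'$ for some $\tau>0$. By \eqref{trans}, $h_{z'}(\cdot,t+\tau)\le h_{z'}(\cdot,t)$ for all $t$. Hence, for every $s>0$,
\[T_s^-\check K_{z'}=\inf_{t>s}h_{z'}(\cdot,t)=\check K_{z'},\]
and $c'$ is admissible.

If $H$ is non-decreasing (resp.\ non-increasing) in $u$, a subsolution remains one after subtracting (resp.\ adding) a positive constant. So $\cC_x^c$ has no isolated point. If $H$ is convex in $(p,u)$, the subsolutions form a convex set, and $\cC_x^c$ is an interval. It is empty for $c<\inf F$ and has interior points for $c>\inf F$. Thus $\cE\subseteq\{\inf F\}$.\qed

\subsection{Mather set, recurrence and bistaticity}\label{low}
Let $c$ be admissible, and normalize it to $0$. For $v\in\cS_-$, the compact invariant set $\tN_v$ is non-empty, so it carries an invariant probability measure. Thus $\tM\ne\emptyset$. By the Poincar\'e recurrence theorem, every invariant probability measure on $\tN$ gives full mass to $\tN\cap\tR$. Hence $\tM\subseteq\cl(\tN\cap\tR)$.

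Let $X\in\tN\cap\tR$ and $t_1\in\R$. By Lemmas \ref{mane}(2) and \ref{bar}(2),
\[\check K_{z(t_1)}(x(t))=u(t)\ \text{ for }t\ge t_1,\qquad\hat K_{z(t_1)}(x(t))=u(t)\ \text{ for }t\le t_1.\]
Both potentials are continuous by Lemma \ref{pot}. Every point $z(t_2)$ is a limit point of $z(t)$ as $t\to+\infty$, and also as $t\to-\infty$. So both identities hold for all $t$. This shows that $\tN\cap\tR\subseteq\tA\cap\tV$, and hence $\cl(\tN\cap\tR)\subseteq\tB$.

\subsection{Non-wandering property and chain recurrence}

\begin{proposition}\label{point}
Let $X=(x,p,u)$. Assume one of the following.
\begin{itemize}
\item[(a)] $X\in\tV$, and $u$ is a limit of points of $\cC_x^0$ smaller than $u$.
\item[(b)] $X\in\tA$, and $u$ is a limit of points of $\cC_x^0$ larger than $u$.
\end{itemize}
Then $X\in\tO$, and $X$ belongs to a chain transitive compact invariant set $K\subseteq\tN$. If (a) holds and $\partial_uH\ge0$, one can take $K\subseteq\tA$.
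\end{proposition}

\begin{proof}
Assume (a), and let $z:=(x,u)$. Choose subsolutions $v_n$ with $v_n(x)<u$ and $v_n(x)\to u$. By Lemma \ref{cpt}, we may assume that $v_n$ converges uniformly to a subsolution $v$, with $v(x)=u$.

\medskip
\noindent{\bf Step 1.} We show that $X\in\tN_v$. If $v_n(x(t))\ge u(t)$ for some $t$, then strong staticity and Lemma \ref{bar}(1) give
\[u=\hat K_{z(t)}(x)\le v_n(x),\]
which is false. So $v_n(x(t))<u(t)$, and in the limit $v(x(t))\le u(t)$. On the other hand, $u(t)=\hat K_z(x(t))\le v(x(t))$, because $v(x)=u$.

\medskip
\noindent{\bf Step 2.} We construct returning orbits. Since $\hat K_{z(-n)}(x)=u>v_n(x)$, there are $a_n>v_n(x)$ and $s_n>0$ with $(x,a_n)\to_{s_n}z(-n)$. Also $z(-n)\to_nz$. With $t_n:=s_n+n$, \eqref{trans} gives
\[h^z(x,t_n)\ge a_n>v_n(x).\]
By Proposition \ref{known}(1) and (2), there is an orbit segment $\Gamma_n=(\gm_n,q_n,w_n)$ of duration $t_n$ whose projection goes from $(x,h^z(x,t_n))$ to $z$. It starts strictly above the graph of $v_n$ and ends on the graph of $v$. By Lemma \ref{bar}(1),
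\[v_n\circ\gm_n<w_n\le v\circ\gm_n\quad\text{on }[0,t_n].\]
Lemma \ref{sq}(3), with $X_1=X_2=X$, now gives all the conclusions in case (a).

\medskip
\noindent{\bf Step 3.} Case (b) follows by reversing time. The Hamiltonian $\bar H(x,p,u):=H(x,-p,-u)$ satisfies (H1)--(H3). The involution $(x,p,u)\mapsto(x,-p,-u)$ conjugates its flow to $\Phi_{-t}$. Its subsolutions are the negatives of those of $H$. By Proposition \ref{known}(1) and (2), its action functions satisfy $\bar h^{x,-u}=-h_{x,u}$. So the involution turns (b) for $H$ into (a) for $\bar H$. The non-wandering property and chain transitivity are unchanged by time reversal.
\end{proof}

\noindent{\it Proof of Theorem \ref{T1}(2) and (3).}
Normalize $c$ to $0$, and assume $0\notin\cE$. Let $X=(x,p,u)\in\tA\cap\tV$. By Lemma \ref{mane}(2), $u\in\cC_x^0$. Since $u$ is not isolated there, (a) or (b) of Proposition \ref{point} holds. So $X$ lies in the closed set $\tO\cap\CR(\tN)$. Together with Section \ref{low}, this proves (2).

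If $\partial_uH\ge0$, then (a) holds at every $X\in\tV$, since $\hat K_{\pi X}-a$ is a subsolution for all $a>0$. Hence $\tV\subseteq\tA\cap\tO\cap\CR(\tA)$. Taking closures gives $\tB=\tS\subseteq\tO\cap\CR(\tA)$. Finally, $\CR(\tA)\subseteq\tA$ because $\tA$ is closed.\qed

\section{Forward weak KAM solutions and transitive orbits}\label{s6}

\subsection{Minimal elements of $\cS_+$}
For $\partial_uH>0$, the following lemma is proved in \cite[Section 6]{NW}.

\begin{lemma}\label{peierls}
Let $X\in\tN$ and $z=(x,u):=\pi X$. Then
\[m_z:=\limsup_{t\to+\infty}h^z(\cdot,t)\]
belongs to $\cS_+$. If $X\in\tV$, then $m_z(x)=u$.
\end{lemma}

\begin{proof}
Let $X\in\tN_v$, and put $k_T:=\sup_{t>T}h^z(\cdot,t)$. By Lemma \ref{bar}, $k_T\le v$, with equality at $x(-T-1)$. By Lemmas \ref{pot} and \ref{cpt}, the decreasing family $k_T$ is relatively compact in $C(M,\R)$. So it converges uniformly to $m_z$. Letting $T\to+\infty$ in $T_s^+k_T=k_{T+s}$ gives $m_z\in\cS_+$. If $X\in\tV$, then \eqref{trans} gives $k_T(x)\ge\hat K_{z(-T)}(x)=u=v(x)$ for every $T$.
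\end{proof}

\noindent{\it Proof of Theorem \ref{T2}.}
Fix $v_0\in\cS_+$. If $\cS_+$ is bounded below, then $\{v\in\cS_+:v\le v_0\}$ is compact, by Lemma \ref{cpt} and the continuity of $T_t^+$. A minimizer of $\int_Mv$ on this set is a minimal element of $\cS_+$.

Let $u^*$ be minimal. By Lemma \ref{mane}, $\tN_{u^*}\neq\emptyset$. For every $z\in\pi\tN_{u^*}$ we have $m_z\le\hat K_z\le u^*$. Since $m_z\in\cS_+$, minimality gives
\[m_z=\hat K_z=u^*.\]
In particular $\hat K_{z(t_1)}(x(t_2))=u(t_2)$ along each orbit in $\tN_{u^*}$, so $\tN_{u^*}\subseteq\tV$. By Lemma \ref{bar}(1), every $v_+\in\cS_+$ whose graph contains $z$ satisfies $v_+\ge\hat K_z=u^*$.\qed

\subsection{Characterization of transitive orbits}\

\noindent{\it Proof of Theorem \ref{T3}.}
Suppose that (b) fails. Then some subsolution $\varphi$ equals $v$ on an open set $O\ni x_2$ and satisfies $\varphi(x_1)<u_1$. The set $U_1:=\{u>\varphi(x)\}$ is a neighborhood of $X_1$, and it is forward invariant by Lemma \ref{bar}(1). An orbit that starts in $U_1$ therefore has $u>v(x)$ whenever $x\in O$. So (a) fails.

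Suppose that (b) holds. Let $v_n<v$ be subsolutions converging uniformly to $v$, and set
\[\varphi_n:=\sup\{h^{y,v(y)}(\cdot,t)\ |\ \dist(y,x_2)<1/n,\ t>0\}.\]
By \eqref{diag} and Lemmas \ref{bar} and \ref{pot}, $\varphi_n$ is a subsolution, $\varphi_n\le v$, and $\varphi_n=v$ near $x_2$. Hence $\varphi_n(x_1)=v(x_1)>v_n(x_1)$. So there are $y_n\to x_2$ and $t_n>0$ with
\[a_n:=h^{y_n,v(y_n)}(x_1,t_n)>v_n(x_1).\]
Let $\Gamma_n=(\gm_n,q_n,w_n)$ be an orbit segment of duration $t_n$ whose projection goes from $(x_1,a_n)$ to $(y_n,v(y_n))$. By Lemma \ref{bar}(1), $v_n\circ\gm_n<w_n\le v\circ\gm_n$.

By Lemma \ref{mane}(3), $x_1\ne x_2$. By superlinearity, for each $B>0$ there is $C_B$, independent of $n$, such that
\[w_n(t_n)-w_n(0)\ge B\dist(x_1,y_n)-C_Bt_n.\]
The left side is bounded, so a large $B$ shows that $\liminf t_n>0$. Lemma \ref{sq}(1) and (2) give (a) and the last assertion.\qed

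\begin{remark}\label{stab}
Let $v\in\cS_-$ be Lyapunov stable for the semigroup $T_t^-$; sufficient conditions are given in \cite{RWY,NY}. For small $\delta>0$, the function $\inf_{t\ge0}T_t^-(v-\delta)$ satisfies \eqref{star} and is at most $v-\delta$. It tends uniformly to $v$ as $\delta\to0$. So $v$ is stable from below.
\end{remark}

\begin{remark}\label{rec}
Assume the hypotheses of \cite[Theorem 3]{NW}: $\partial_uH>0$, $X_1\in\tA$, $X_2\in\tS$, and every $v_+\in\cS_+$ that equals $u_-$ at $x_2$ also equals $u_-$ at $x_1$. We check (b) for $v=u_-$. Let $\varphi$ be as in (b), and take $Z_n\in\tV$ with $Z_n\to X_2$. For large $n$, $\pi Z_n$ lies in the graph of $\varphi$, so $m_{\pi Z_n}\le\varphi$. By Lemmas \ref{peierls} and \ref{cpt}, a subsequence converges to some $v_+\in\cS_+$ with $v_+\le\varphi$ and $v_+(x_2)=u_-(x_2)$. Then $u_-(x_1)=v_+(x_1)\le\varphi(x_1)$, as required. The case $X_1=X_2$ is covered by Theorem \ref{T1}(3).
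\end{remark}

\appendix
\section{Proof of Proposition \ref{ex}}\label{app}

\subsection{On Item (i)}
Let $M=\R/2\pi\Z$, $k=1000$, and
\[H(x,p,u)=\frac12p^2+\frac15\,p\sin x-\frac12\sin p\,\sin(ku)+f(u),\]
where $f$ is smooth with bounded derivative. Then $\frac12\le\partial_p^2H\le\frac32$, and (H1)--(H3) hold. Write $E=\{c_1,c_2,\dots\}$. If $b_j\in2\pi\Z$ increases fast enough, we can choose $f$ so that
\[f(b_j+u)=c_j+f_0(u)\quad\text{for }|u|\le\frac1k,\qquad f_0(u):=\frac{\sin^2(\pi ku)}{\pi k}.\]
After translating $u$ by $b_j$ and subtracting $c_j$, it suffices to treat $c=0$ and $f=f_0$ on $[-\frac1k,\frac1k]$. The constants $0$ and $\pm\frac1k$ are then classical solutions, so $0$ is admissible. For $|u|\le\frac1k$, \eqref{ch} gives
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=p+\tfrac15\sin x-\tfrac12\cos p\,\sin(ku),\\
\dot p&=p\left(\tfrac k2\sin p\,\cos(ku)-\tfrac15\cos x-f_0'(u)\right),\\
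\dot u&=\int_0^pq\,\partial_p^2H(x,q,u)\,dq-f_0(u)\le\tfrac34p^2-f_0(u).
\end{aligned}
\end{equation}

\noindent{\bf Step 1.} The invariant circle $\{p=u=0\}$ lies in $\tA\cap\tV$.

Let $v$ be a subsolution that vanishes somewhere, and let $b=\pm\frac1{2k}$. Since $\frac12\sin\frac12>\frac15$, a solution of $\dot\gm=\partial_pH(\gm,0,b)$ runs periodically around $M$. The curve $(\gm,b)$ is causal, because $L(\gm,\dot\gm,b)=-f_0(b)<0$. By Lemma \ref{bar}(1), $v-b$ has the same sign everywhere. Hence $|v|<\frac1{2k}$.

The set $\{p=0\}$ is invariant, and $\dot u=-f_0(u)$ on it for $|u|\le\frac1k$. If $v(x)>0$, the backward orbit of $(x,0,v(x))$ stays on or below the graph of $v$, while its height tends to $\frac1k$. If $v(x)<0$, the forward orbit stays on or above the graph, while its height tends to $-\frac1k$. Both are impossible, so $v\equiv0$.

For each $x$, the potentials $\check K_{x,0}$ and $\hat K_{x,0}$ are subsolutions that vanish at $x$. So they vanish identically, which proves Step 1.

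\medskip
\noindent{\bf Step 2.} The point $(\frac\pi2,0,0)$ is wandering.

Put $p_*=10^{-2}$, $u_*=\frac1{5k}$, and
\[U:=\{|x-\tfrac\pi2|<\tfrac\pi6,\ |p|<p_*,\ |u|<u_*\}.\]
Consider an orbit segment with both ends in $U$. Lemma \ref{bar}(1), applied to the solutions $\pm\frac1k$, shows that $|u|<\frac1k$ along it.

We have $|f_0'|\le1$ and $\frac k2\sin p_*\cos1>2$. By \eqref{sys}, $\dot p>0$ both at $p=p_*$ and at $p=-p_*$. These two levels can thus be crossed only upwards, and so $|p|<p_*$ along the segment. Next, $f_0(\pm u_*)>10^{-4}>\frac34p_*^2$. So the levels $u=\pm u_*$ can be crossed only downwards, and $|u|<u_*$ along the segment. Consequently
\[|\dot x-\tfrac15\sin x|\le p_*+\tfrac12ku_*=0.11.\]
Thus $\dot x>0.06$ on $[\frac\pi3,\frac{2\pi}3]$, and $\dot x<0$ at $\frac{3\pi}2$. If $x$ entered $[\frac{2\pi}3,\frac{3\pi}2]$, it could not leave again. Hence $x$ stays in $(\frac\pi3,\frac{2\pi}3)$, and the segment has duration less than $20$.\qed

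\subsection{On Item (ii)}
The remaining two examples are discounted versions of Ma\~n\'e's Hamiltonians, like the one-dimensional example in \cite{WWY4,NW}:
\begin{equation}\label{mh}
H(x,p,u)=a(x)u+\frac12\|p\|_x^2+p\cdot V(x),\qquad a>0.
\end{equation}
Here $u_-=0$. By Proposition \ref{known}(4), $\tA=\tN=\{p=0,\ u=0\}$. We identify this set with $M$. The flow on it is the flow of $V$.

Let $M=\R/2\pi\Z\times\R/4\pi\Z$, with coordinates $(\xi,\eta)$. Choose a smooth function $g$ with $|g|\le1$, and a smooth vector field $V$, such that on the strip $|\eta|<4$,
\[g=-\cos\xi\,\frac{\sin\eta}{\eta},\qquad V=\big(\sin\xi\cos\eta,\ -(3+g)\eta\big).\]
Take $a=3$ and $\|p\|^2=p_1^2+(3+2g)p_2^2$ in \eqref{mh}. On the strip, $\varphi:=\frac12\eta^2$ satisfies
\[H(\cdot,D\varphi,\varphi)=\eta^2\left(\tfrac32+\tfrac12(3+2g)-(3+g)\right)=0.\]
So the vector field \eqref{ch} is tangent to $\{p=D\varphi,\ u=\varphi\}$, and there it projects to
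\[\partial_pH=(\sin\xi\cos\eta,\ -\cos\xi\sin\eta).\]
This field preserves $\sin\xi\sin\eta$, and all its orbits in $(0,\pi)^2$ are periodic, apart from the central equilibrium. Hence, for small $\eta>0$, the points
\[\big((\tfrac\pi2,\eta),\,(0,\eta),\,\tfrac12\eta^2\big)\]
are periodic for $\Phi_t$. They converge to the point $(\frac\pi2,0)$ of $\tA$.

On the other hand, $(\pi,0)$ is a sink of $V$, with eigenvalues $-1$ and $-4$. The point $(\frac\pi2,0)$ lies in its basin, so it is not chain recurrent for $V$.\qed

\subsection{On Item (iii)}
Let $V$ be a smooth vector field on $S^2$ with the phase portrait known as Bowen's eye, see \cite{Ta}. It has two saddles $P$ and $Q$, an orbit $\alpha$ from $P$ to $Q$, and an orbit $\beta$ from $Q$ to $P$. This cycle bounds a disc in which the orbits spiral from a source towards the cycle. Outside the disc there are one source and two sinks, and every other orbit there comes from this source or tends to a sink. Thus $\CR(\tA)$ consists of the cycle and the four nodes, the cycle is non-wandering, and the only recurrent points of $V$ are the six equilibria.

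We choose $V$, the metric and $a:S^2\to[1,4]$ in \eqref{mh} so that, in disjoint Euclidean charts $(\xi,\eta)\in(-3,3)^2$ around the saddles,
\[V=(-3\xi,\eta),\ a=1\ \text{ near }P,\qquad V=(-\xi,\eta),\ a=4\ \text{ near }Q.\]

\noindent{\bf Step 1.} The orbit $\alpha$ is strongly static.

Solving the linear equation $\dot w=L$ in Proposition \ref{known}(1) gives
\[h^{y,0}(x,t)=-\min_{\substack{\gm(0)=x\\ \gm(t)=y}}\frac12\int_0^te^{A(s)}\|\dot\gm-V(\gm)\|^2ds,\qquad A(s):=\int_0^sa(\gm(r))\,dr.\]
Let $x,y\in\alpha$, and let $\eps>0$ be small. Starting at $x$, move during one unit of time with $\|\dot\gm-V\|=O(\eps)$ to a point of the disc at distance $\eps$ from $\alpha$. Then follow $V$. The passage near $Q$ takes time $\log\frac1\eps+O(1)$ and ends at a distance of order $\eps$ from $\beta$. The passage near $P$ takes time $\log\frac1\eps+O(1)$ and ends at a distance of order $\eps^3$ from $\alpha$. So we can arrive exactly at $y$ by using a last unit of time during which $\|\dot\gm-V\|=O(\eps^3)$. During that time $e^{A}=O(\eps^{-5})$. The integral is therefore $O(\eps^2)+O(\eps)$, and $\hat K_{y,0}(x)=0$.

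\medskip
\noindent{\bf Step 2.} The orbit $\beta$ is not strongly static.

We may assume that $\beta$ contains $\{\xi=0,\ 0<\eta<3\}$ in the chart at $Q$. In this chart put
\[\rho:=\max\{|\eta|-1,0\},\qquad\varphi:=-\min\{1,\xi^2+\rho^2\},\]
and extend $\varphi$ by $-1$. Where $\xi^2+\rho^2<1$,
\[H(\cdot,D\varphi,\varphi)=-2\rho^2-2\rho|\eta|\le0.\]
Almost everywhere else, $H(\cdot,D\varphi,\varphi)=-a<0$. So $\varphi$ is a subsolution. It vanishes at $y=(0,1)\in\beta$ and equals $-1$ at $x=(0,2)\in\beta$. By Lemma \ref{bar}(1), $\hat K_{y,0}(x)\le-1$.

\medskip
By Theorem \ref{T1}, $\tV$ contains the equilibria and is contained in $\CR(\tA)$. By Steps 1 and 2, $\tV=\tS$ is the union of $\alpha$ and the six equilibria. The chain recurrent set of the flow restricted to $\tS$ consists of the equilibria alone, and $\beta$ lies in $(\tO\cap\CR(\tA))\setminus\tS$.\qed

\end{document}
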